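\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Atomic models of stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $T$ is a countable stable theory and that the isolated types are
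dense over a set $A$ of size at most $\cont$. Kaplan and Shelah asked whether
Martin's Axiom yields an atomic model over $A$, as it does when $T$ is
superstable. We answer this negatively: for every $k\geq1$, the first failure
can occur at $\aleph_{k+1}$, in ZFC. This follows from a general translation of
coloring problems into atomic models of stable theories. We deduce that the
Hanf number for atomic models of stable theories is $\beth_{\omega_1}$, that
the cardinals below the continuum which they characterize are exactly those up
to $\aleph_\omega$, and that they express every first order two-cardinal
problem $(\lambda,\cont)$.
\end{abstract}

\maketitle

\section{The existence problem}\label{sec:problem}

We begin with the question, due to Kaplan and Shelah, which led to this paper.

Let $T$ be a countable complete theory and $A$ a subset of a model of $T$.
Write $T(A)$ for the theory obtained by naming the elements of $A$, and assume
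that the isolated types are dense in $T(A)$. If $|A|\leq\aleph_1$ then $T(A)$
has an atomic model (Knight, Kueker, Shelah; see \cite[Section 4.1]{KS}).
Laskowski and Shelah \cite{LS} showed that this can fail when $|A|=\aleph_2$.
Kaplan and Shelah \cite{KS} proved that this is precisely the obstruction in
Zapletal's question, whether a generic structure whose isomorphism type does
not depend on the generic filter has a copy in the ground model. They then
looked for classification theoretic assumptions which remove the obstruction.
There is none when $T$ is $\omega$-stable. There is also none when $T$ is
superstable, $|A|\leq\kappa^+$ and $MA_\kappa$ holds for Cohen forcing. They
left the following open \cite[Section 4.3]{KS}.

\begin{itemize}
\item[($\star$)] Is the last statement true for stable $T$?
\end{itemize}

The answer is no, whatever axioms are added to ZFC.

\begin{thm}\label{thm:A}
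For every $1\leq k<\omega$ there is a countable stable theory $T$ with a sort
$U$, whose elements form an indiscernible set, with the following property.
For every infinite $A\subseteq U$ the isolated types are dense in $T(A)$, and
$T(A)$ has an atomic model iff $|A|\leq\aleph_k$.
\end{thm}

Behind ($\star$) lies a broader question.

\begin{defn}
Let $\Sp(T)$ be the class of infinite cardinals in which $T$ has an atomic
model. We say that $T$ \emph{characterizes} $\kappa$ if $\kappa=\max\Sp(T)$.
\end{defn}

\begin{itemize}
\item[($\star'$)] How much does the stability of $T$ restrict $\Sp(T)$?
\end{itemize}

Here is what was known.

$\ast$ For arbitrary countable theories, every $\aleph_\alpha$ with
$\alpha<\omega_1$ is characterized (\cite{Knight,Hjorth}; see also
\cite{BKL}). By Morley \cite{Morley}, if $\beth_{\omega_1}\in\Sp(T)$ then
$\Sp(T)$ is unbounded.

$\ast$ Hrushovski and Shelah \cite{HS} (see also \cite{BL}) studied the sizes
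of models omitting a partial type. Their results imply that $\cont\in\Sp(T)$
whenever $T$ is superstable and $\aleph_1\in\Sp(T)$, or $T$ is stable and
$\aleph_{\omega+1}\in\Sp(T)$. They showed that the second bound is sharp for
omitting a partial type.

$\ast$ Examples for omitting a type do not directly give examples for
($\star'$), because an atomic model has to omit all non-isolated types at once.
The usual remedy is to name infinitary formulas, and this can destroy stability
\cite[Section 4.2]{KS}.

We show that neither Morley's bound nor the bound $\aleph_{\omega+1}$ can be
improved for atomic models of stable theories.

\begin{thm}\label{thm:B}
Each of the cardinals $\aleph_\alpha$ for $\alpha\leq\omega$ and
$\beth_\alpha$ for $\alpha<\omega_1$ is characterized by a countable stable
theory. Consequently:
\begin{enumerate}
\item The Hanf number for atomic models of countable stable theories is
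$\beth_{\omega_1}$.
\item An infinite cardinal $\kappa<\cont$ is characterized by a countable
stable theory iff $\kappa\leq\aleph_\omega$.
\end{enumerate}
\end{thm}

Above the continuum there is a general reason for this. Let $S$ be any
countable first order theory with an infinite model and a distinguished unary
predicate $P$. Let $\Lambda_S(\mu)$ be the class of infinite cardinals
$\lambda$ such that $S$ has a model of size at least $\lambda$ in which
$|P|\leq\mu$.

\begin{thm}\label{thm:C}
For every such $S$ there is a countable stable theory $T$ with
$\Sp(T)=\Lambda_S(\cont)$.
\end{thm}

All three theorems come from one construction, which we now describe. In our
theories every tuple of a certain length carries a label in $\omega+1$, and in
an atomic model all the labels are finite. A finite label is a very weak
instance of forking, so in a large model most labels must be caused by
auxiliary elements, which we call markers. A marker assigns colors to the
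elements linked to it, and it causes a label only when these colors obey a
prescribed rule. Thus a large atomic model exists only if a coloring problem
has a solution. The construction is a Hrushovski amalgamation in which a label
is paid for only in those sets which do not contain its cause.

Section \ref{sec:prelim} sets up the predimension and the amalgamation class.
Section \ref{sec:translating} proves the translation between colorings and
atomic models (Theorem \ref{thm:translation}). Section \ref{sec:sizes} deduces
the three theorems. Remark \ref{rem:credit} lists the sources of the methods.

\section{Preliminaries}\label{sec:prelim}

Theories may have countably many sorts. We freely add sorts for finite products
and finite disjoint unions of sorts, and we may merge all the sorts into one by
using unary predicates. These operations affect neither stability nor $\Sp(T)$.

\subsection{The weights}

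Fix $1\leq m<\omega$. Given positive reals $\alpha_n,\gamma_n$ for $n<\omega$,
called \emph{weights}, let $\eps(r)$ be the infimum of the positive numbers of
the form $j-s$, where $j$ is an integer and $s$ is a sum of at most
$r^2+r^{m+1}$ weights, with repetitions allowed.

\begin{lem}\label{lem:weights}
The weights can be chosen so that:
\begin{enumerate}
\item $\alpha_0<1/(m+1)$, $\alpha_{n+1}<\alpha_n/2$, $\gamma_{n+1}<\gamma_n$
and $\gamma_n(4/\alpha_n)^{m+1}<\alpha_n$.
\item The weights together with $1$ are linearly independent over $\mathbb Q$.
\item $\sum_i\eps(2^i)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequences satisfying (1) form a Polish space in which (2) is comeager. So
it is enough to show that for every positive integer $q$, every nonempty open
set $O$ has a nonempty open subset on which $\sum_i\eps(2^i)>q$.

Choose $n$ and rational values for the first $n$ pairs, obeying (1), such that
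every sequence which begins close enough to them lies in $O$. Let $d$ be their
common denominator, $r=2^{2dq}$ and $\eta=1/(2d(r^2+r^{m+1}))$. Consider the
sequences in $O$ in which each of these $2n$ entries exceeds its rational value
by a positive amount less than $\eta$, and $\alpha_n<\eta$. They form a
nonempty open set. For such a sequence, each number $j-s$ in the definition of
$\eps(r)$ is a multiple of $1/d$ minus a number in $[0,1/(2d))$. Hence
$\eps(2^i)\geq1/(2d)$ for all $i\leq2dq$.
\end{proof}

Fix such weights. They tend to $0$, so (2) gives:

\begin{itemize}
\item[($\dagger$)] For each $b<\omega$, the sums of at most $b$ terms of the
form $\pm\alpha_n$ or $\pm\gamma_n$ form a compact set which contains no
nonzero rational.
\end{itemize}

In particular $\eps(r)>0$. Choose rationals
$0<\eps_i\leq\min\{1/2,\eps(2^{i+1})\}$ which tend to $0$ and have infinite
sum, and let $F(r)=\sum_{2^i\leq r}\eps_i$. Then $F(0)=0$ and $F$ is
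nondecreasing and unbounded. The differences $F(r+1)-F(r)$ are at most $1/2$
and tend to $0$, and
\begin{equation}\label{eq:F}
F(r)-F(r')\leq\eps(r)\quad\text{whenever }r/2\leq r'\leq r.
\end{equation}

\subsection{Systems and their predimension}

Until the end of Section \ref{sec:translating}, fix a countable complete theory
$T_0$, sorts $V$ and $C$ of $T_0$, and a formula
$\rho(x_1,\ldots,x_m,y_1,\ldots,y_m)$ with $x_i$ in $V$ and $y_i$ in $C$.

\begin{defn}
Let $D\models T_0$. A \emph{system} with \emph{base} $D$ is a set $N$,
partitioned into \emph{points} and \emph{markers}, with the following data.
\begin{itemize}
\item Each point $e$ has a projection $\pi(e)\in V^D$. Each marker $w$ has a
\emph{level} $n(w)\leq\omega$.
\item Some pairs $(e,w)$ with $n(w)<\omega$ are \emph{links}. Each link has a
\emph{value} $c(e,w)\in C^D$.
\item A \emph{cell} is a tuple $t=(e_0,\ldots,e_m)$ of distinct points. Each
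cell has a \emph{label} $n(t)\leq\omega$.
\end{itemize}
The marker $w$ \emph{sees} $t$ if it is linked to all of $e_0,\ldots,e_m$ and
\[
D\models\rho\bigl(\pi(e_1),\ldots,\pi(e_m),c(e_1,w),\ldots,c(e_m,w)\bigr).
\]
We require that $n(t)\leq n(w)$ whenever $w$ sees $t$. If in addition
$n(t)=n(w)$, then $w$ \emph{explains} $t$.
\end{defn}

The point $e_0$ does not appear in $\rho$. Its role will be seen in Section
\ref{sub:back}. Subsets of a system are systems with the same base, and
embeddings of systems fix the base pointwise.

We view $N$ together with $D$ as a first order structure. It has two new sorts,
the function $\pi$, and for each $n<\omega$ relation symbols for ``$n(w)=n$'',
``$n(t)=n$'' and ``$n(w)=n$ and $(e,w)$ is a link with value $c$''. The systems
form an elementary class.

The weight of a link $(e,w)$ is $\alpha_w=\alpha_{n(w)}$. The weight of a cell
$t$ is $\gamma_{n(t)}$, where $\gamma_\omega=0$. For $X,Z\subseteq N$ with $Z$
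finite, let
\[
\delta(Z/X)=|Z\setminus X|-\sigma_1-\sigma_2.
\]
Here $\sigma_1$ is the total weight of the links contained in $Z$ but not in
$X$, and $\sigma_2$ is the total weight of the cells contained in $Z$ but not
in $X$ which no marker of $Z\cup X$ explains. We say that these links and cells
are \emph{charged}. Let $\delta(Z)=\delta(Z/\emptyset)$. Directly from the
definition, for finite $X\subseteq Y\subseteq Z$,
\begin{equation}\label{eq:add}
\delta(Z/X)\geq\delta(Z/Y)+\delta(Y/X),\qquad\delta(Z)\leq|Y|+\delta(Z/Y).
\end{equation}

The \emph{load} of an element $a$ from $X$ is the total weight of the links
between $a$ and $X$. A set $X$ is \emph{full} in $N$ if every marker outside
$X$ has load at most $2$ from $X$. The \emph{hull} $\widehat X$ is obtained by
adding to $X$ all the markers with load greater than $2$. It is full. Fullness
is transitive, and is preserved by intersections and by adding markers. Lemma
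\ref{lem:weights} (1) gives:

\begin{itemize}
\item[($\ddagger$)] If a marker $w$ of finite level has load at most $4$ from
$Z$, then the cells in $Z$ which it explains have total weight less than
$\alpha_w$.
\end{itemize}

The function $\delta$ is not submodular, but it is so on full sets.

\begin{lem}\label{lem:sub}
Suppose that finite subsets of $N$ have finite hulls. Let $X\subseteq N$ and
let $Z,Z'\subseteq N$ be finite.
\begin{enumerate}
\item If every marker outside $Z$ has load at most $4$ from $Z$, then
$\delta(\widehat Z/X)\leq\delta(Z/X)$.
\item If $Z$ and $Z'$ are full, then
$\delta(\widehat{Z\cup Z'}/X)+\delta(Z\cap Z'/X)\leq\delta(Z/X)+\delta(Z'/X)$.
\item If $Z$ is full and $Z'$ is obtained from it by adding markers from $X$,
then $\delta(Z'/Z'\cap X)\leq\delta(Z/Z\cap X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Adding a marker from $X$ can only lower $\delta(\cdot/X)$. Any other added
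marker contributes $1$, minus a load greater than $2$, plus the weight of the
cells which it newly explains. The last term is less than $1$ by ($\ddagger$).

(2) By (1) we may replace $\widehat{Z\cup Z'}$ by $Z\cup Z'$. The elements, and
the links contained in $Z$ or in $Z'$, contribute equally to the two sides. A
cell contained in both sets, or in neither, is charged at least as many times
on the left as on the right.

Let $t$ be a cell contained in $Z$ but not in $Z'$, charged on the right but
not on the left. Then $t$ is explained by some $w\in Z'\setminus(Z\cup X)$.
This $w$ has a link to a point of $Z\setminus Z'$, and this link is charged
only on the left. By ($\ddagger$) it outweighs all the cells in $Z$ which $w$
explains. The same holds with $Z$ and $Z'$ exchanged.

(3) Add the markers one at a time. If the added marker $w$ explains a charged
cell, then $w$ has a link to $Z\setminus X$. By ($\ddagger$) this link
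outweighs all such cells.
\end{proof}

\begin{defn}
Let $\K$ be the class of systems in which finite sets have finite hulls and
$\delta(Z)\geq F(|Z|)$ for every finite full $Z$.
\end{defn}

A full subset of a member of $\K$ is in $\K$.

\begin{rem}\label{rem:definable}
For sets of a given finite size, fullness is a first order property, because
only finitely many levels are relevant. So is the outcome of comparing
$\delta(Z)$ with $F(|Z|)$, or $\delta(Z/A)$ with $\delta(B/A)$ where
$A\subseteq B\subsetneq Z$. Indeed, for nonempty $Z$ each of these compares a
positive rational with a signed sum of boundedly many weights. By ($\dagger$),
ignoring all sufficiently small weights does not change the outcome.

In $\K$ we have $0\leq\delta(\widehat Z)\leq|Z|-|\widehat Z\setminus Z|$, so
$|\widehat Z|\leq2|Z|$. It follows that $\K$ is an elementary class.

For the same reason, in a finite system we can replace all the levels and
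labels equal to $\omega$ by one sufficiently large integer without changing any
of these comparisons. The result is again a system. We call this
\emph{rounding}.
\end{rem}

\subsection{Closed sets}

\begin{defn}
A set $X$ is \emph{closed} in $N$, written $X\leq N$, if
$\delta(Z/Z\cap X)>0$ for every finite full $Z\subseteq N$ which is not
contained in $X$.
\end{defn}

\begin{lem}\label{lem:closed}
Let $N\in\K$.
\begin{enumerate}
\item The empty set is closed, and so is the union of a chain of closed sets.
If $X\leq N$ and $Y$ is full in $N$, then $X\cap Y\leq Y$. If
$X\leq Y\leq N$, then $X\leq N$.
\item If $X\leq N$ and $a\notin X$, then $a$ has load at most $1$ from $X$. In
particular $X$ is full, and $a$ has only finitely many links to $X$ of each
level.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the definition and, for transitivity, from \eqref{eq:add}.

(2) Suppose that $a$ has load greater than $1$ from a finite set
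$X_0\subseteq X$ of its neighbors. Let $Z$ be the hull of $X_0\cup\{a\}$. If
$a$ is a point then $Z=X_0\cup\{a\}$. If $a$ is a marker then $Z\setminus X$
consists of markers. In both cases every element of $Z\setminus X$ has load
greater than $1$ from $X_0$, so $\delta(Z/Z\cap X)<0$.
\end{proof}

It follows that the union of a $\leq$-increasing chain in $\K$ is in $\K$, and
that each term of the chain is closed in it.

We next express closedness by formulas. Let $A\subseteq B$ be finite full
subsets of $N\in\K$. Say that $B$ \emph{screens} $A$ in $N$ if
$\delta(Z/A)>\delta(B/A)$ for every finite full $Z\supsetneq B$. A
counterexample $Z$ satisfies $F(|Z|)\leq|A|+\delta(B/A)\leq|B|$, so its size is
bounded. Hence, for given sizes of $A$ and $B$, screening is expressed in $\K$
by a formula. In the same way, so is the closedness of a finite set.

\begin{lem}\label{lem:screen}
Let $N\in\K$.
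\begin{enumerate}
\item Every finite full $A$ has a screen.
\item If $X\leq N$ and $B$ screens $A$ in $X$, then $B$ screens $A$ in $N$.
\item If $X$ is full and every finite full $A\subseteq X$ is screened in $N$ by
a subset of $X$, then $X\leq N$.
\end{enumerate}
In particular, elementary substructures are closed.
\end{lem}

\begin{proof}
(1) A finite full $B\supseteq A$ with $\delta(B/A)\leq0$ satisfies
$F(|B|)\leq|A|$. Take one of maximal size.

(2) Let $Z\supsetneq B$ be finite and full. We may assume that
$Z\not\subseteq X$. Then
\[
\delta(Z/A)\geq\delta(Z/Z\cap X)+\delta(Z\cap X/A)>\delta(B/A).
\]

(3) Let $Z\not\subseteq X$ be finite and full, and let $B\subseteq X$ screen
$A=Z\cap X$. Since $Z\cap B=A$, Lemma \ref{lem:sub} (2) gives
$\delta(Z/A)\geq\delta(\widehat{Z\cup B}/A)-\delta(B/A)>0$.
\end{proof}

\subsection{Amalgamation}

Let $X$ and $Y$ be systems with the same base which intersect in a common
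subsystem $A$. We define a system $X\otimes_AY$ on $X\cup Y$. Its links are
those of $X$ and of $Y$. A cell contained in neither $X$ nor $Y$ is a
\emph{cross cell}. Its label is the least level of a marker which sees it, or
$\omega$ if there is none. A marker which sees a cross cell must lie in $A$.

\begin{lem}\label{lem:amalg}
Let $X,Y\in\K$, $A\leq X$ and $N=X\otimes_AY$.
\begin{enumerate}
\item Finite subsets of $N$ have finite hulls, and $Y\leq N$. If
$A\subseteq Y_0\leq Y$, then $X\cup Y_0\leq N$.
\item If also $A\leq Y$, then $N\in\K$.
\item If $X$ is finite, there is $r$, depending only on $|X|$, such that
$N\in\K$ provided that $\delta(Z)\geq F(|Z|)$ for all full $Z$ of size at most
$r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z$ be finite. A marker with load greater than $2$ from $Z$ has bounded
level. It is in the hull of $Z\cap X$ in $X$, or in the hull of $Z\cap Y$ in
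$Y$, or else it is in $A$ and linked to a point of $Z\setminus Y$. By Lemma
\ref{lem:closed} (2) there are finitely many such markers.

Now let $Z\not\subseteq Y$ be finite and full. Obtain $Z'$ by adding, for each
cross cell in $Z$ with a finite label, a marker of $A$ which explains it. By
Lemma \ref{lem:sub} (3),
\begin{equation}\label{eq:amalg}
\delta(Z/Z\cap Y)\geq\delta(Z'/Z'\cap Y)=\delta(Z'\cap X/Z'\cap A)>0.
\end{equation}
So $Y\leq N$. For the last statement, apply the same computation to
$N=Y\otimes_{Y_0}(X\cup Y_0)$.

(2) Let $Z$ be finite and full. By symmetry we may assume that
$|Z\cap Y|\geq|Z|/2$, and we may assume that $Z\not\subseteq Y$. The positive
number $\delta(Z/Z\cap Y)$ is at least $\eps(|Z|)$. By \eqref{eq:add} and
\eqref{eq:F}, $\delta(Z)\geq\eps(|Z|)+F(|Z\cap Y|)\geq F(|Z|)$.

(3) If $Z\not\subseteq Y$ is finite and full and $|Z|\geq|X|$, then
\eqref{eq:amalg} gives $\delta(Z)\geq\eps(|X|)+F(|Z|-|X|)$. This is at least
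$F(|Z|)$ once $|Z|$ is large.
\end{proof}

The next lemma will give both stability and the bounds on atomic models.

\begin{lem}\label{lem:local}
Let $X\leq N\in\K$. Every finite subset of $N$ is contained in a countable
$Y\leq N$ such that $X\cup Y=X\otimes_{X\cap Y}Y$ and $X\cup Y\leq N$.
\end{lem}

\begin{proof}
Take a countable $H\prec(H(\chi),\in)$, for a large $\chi$, which contains all
the data, and let $Y=N\cap H$. It contains the hulls of its finite subsets and
screens for them, so $Y\leq N$. We claim that for every finite full $Z$,
\begin{equation}\label{eq:reflect}
\delta(Z/X)\geq\delta(Z\cap Y/X).
\end{equation}
Let $A=Z\cap Y$, and let $d$ be the infimum of $\delta(B/X)$ over the finite
full $B\supseteq A$. As $\delta(B/X)\geq\delta(B/B\cap X)$, we have $d\geq0$.
Given a rational $\eta>0$, there is such a $B$ in $H$ with
$\delta(B/X)<d+\eta$. Then $Z\cap B=A$, and Lemma \ref{lem:sub} (2) gives
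$d+\delta(A/X)\leq\delta(Z/X)+d+\eta$. This proves \eqref{eq:reflect}.

Let $U=X\cup Y$. The set of entries of a link or of a cell is full, since
$(m+1)\alpha_0<1$. Apply \eqref{eq:reflect} to such sets. We get that there is
no link between $X\setminus Y$ and $Y\setminus X$, and that every cross cell in
$U$ with a finite label is explained by a marker of $X$. Hence
$U=X\otimes_{X\cap Y}Y$.

Finally, let $Z\not\subseteq U$ be finite and full. We show that
$\delta(Z/Z\cap U)>0$. By Lemma \ref{lem:sub} (3) we may add markers from $U$.
So assume that a cell in $Z$ which is explained in $X$ is explained in
$Z\cap X$, and likewise for $Y$. By elementarity, a cell in $Y$ which is
explained in $N$ is explained in $Y$. Thus the cells in $Z\cap Y$ are charged
equally on the two sides of \eqref{eq:reflect}, and the cross cells in $U$
contribute nothing. Therefore
\[
\delta(Z/Z\cap U)=\delta(Z/X)-\delta(Z\cap Y/X)\geq0.
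\]
The left side is not $0$, by ($\dagger$).
\end{proof}

\section{Translating the problem}\label{sec:translating}

In this section we turn the coloring problem given by $\rho$ into a problem
about atomic models.

\begin{defn}
Let $D\models T_0$.
\begin{enumerate}
\item A \emph{$\rho$-coloring} of $D$ is a sequence of functions
$c_n:V^D\to C^D$, $n<\omega$, such that for all $v_1,\ldots,v_m\in V^D$ there
are infinitely many $n$ with $\rho(\bar v,c_n(v_1),\ldots,c_n(v_m))$.
\item A \emph{weak $\rho$-coloring} of $D$ consists of sets $V_0\subseteq V^D$
and $I$ of size at most $\aleph_1$, and countable partial functions $h_v$ from
$I$ to $C^D$ for $v\in V^D\setminus V_0$. We require that for all distinct
$v_1,\ldots,v_m\in V^D\setminus V_0$ there is $i$ in the domains of all the
$h_{v_j}$ with $\rho(\bar v,h_{v_1}(i),\ldots,h_{v_m}(i))$.
\end{enumerate}
\end{defn}

In our applications the two kinds of coloring exist in the same cases.

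\begin{thm}\label{thm:translation}
Suppose that $T_0$ is stable and that some infinite atomic model of $T_0$ has a
$\rho$-coloring. Then there is a countable complete stable theory
$T\supseteq T_0$ of systems such that:
\begin{enumerate}
\item Tuples from the base with the same type in $T_0$ have the same type in
$T$.
\item Every infinite atomic $D\models T_0$ with a $\rho$-coloring is the base
of a model of $T$ of size $|D|$ which is atomic, and atomic over $D$.
\item The base of every atomic model of $T$ is atomic and has a weak
$\rho$-coloring.
\end{enumerate}
\end{thm}

\subsection{From a coloring to a generic system}

Call a system \emph{standard} if all its levels and labels are finite.

\begin{defn}
A standard $M\in\K$ is \emph{generic} if:
\begin{itemize}
\item Every finite subset of $M$ is contained in a finite closed subset.
\item If $A\leq M$ and $A\leq B$, where $B\in\K$ is finite and standard, then
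$B$ embeds over $A$ onto a closed subset of $M$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:generic}
If $D\models T_0$ is infinite and has a $\rho$-coloring, then there is a
generic system with base $D$ and of size at most $|D|$.
\end{prop}

\begin{proof}
Let $\langle c_n\mid n<\omega\rangle$ be the coloring. Let
$\Omega=\{w_n\mid n<\omega\}$, where $w_n$ is a marker of level $n$. Call a
standard $N\in\K$ containing $\Omega$ \emph{tame} if:
\begin{itemize}
\item[(a)] Each point $e$ is linked to $w_n$ with value $c_n(\pi(e))$, for all
sufficiently large $n$.
\item[(b)] Each finite subset of $N$ is contained in a finite $A$ with
$A\cup\Omega\leq N$.
\end{itemize}
The system $\Omega$ is tame, and so is the union of a $\leq$-increasing chain
of tame systems. In (b), after adding finitely many $w_n$ to $A$, we may assume
that the remaining $w_n$ have load less than $1/4$ from $A$. Then
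$A\leq A\cup\Omega$, so $A\leq N$.

By bookkeeping, it is therefore enough to prove the following. If $N$ is tame,
$A\leq N$ and $A\leq B\in\K$ with $B$ finite and standard, then there is a tame
$N^+\geq N$, with $N^+\setminus N$ finite, which contains a closed copy of $B$
over $A$. Assume that $B\cap N=A$.

Choose a finite $A^*\supseteq A$ as in the strengthened form of (b). Let $B^*$
be obtained from $B\otimes_AA^*$ by rounding. Then $B^*\in\K$ and
$B,A^*\leq B^*$. Choose $l$ larger than all the levels and labels in $B^*$ such
that
\[
\eta:=|B^*|\sum_{n\geq l}\alpha_n<\min\{1/4,\eps(|B^*|)\}.
\]
Define a system $B^+$ on $B^*\cup\Omega$. It extends both $B^*$ and the
subsystem $A^*\cup\Omega$ of $N$. Its only other links join each point
$e\in B^*\setminus A^*$ to each $w_n$ with $n\geq l$, with value $c_n(\pi(e))$.
The requirement on labels holds by the choice of $l$.

Each marker of $B^+\setminus B^*$ has load less than $1/2$ from $B^*$. So for
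finite full $Z\subseteq B^+$ we have
$\delta(Z/Z\cap B^*)\geq|Z\setminus B^*|/2$. This gives $B^*\leq B^+$ and,
since $F$ increases by at most $1/2$ at each step, $B^+\in\K$. If
$Z\not\subseteq A^*\cup\Omega$, then
\[
\delta\bigl(Z/Z\cap(A^*\cup\Omega)\bigr)\geq\delta(Z\cap B^*/Z\cap A^*)-\eta>0.
\]
Hence $A^*\cup\Omega\leq B^+$.

Let $N^+=B^+\otimes_{A^*\cup\Omega}N$. By Lemma \ref{lem:amalg}, $N^+\in\K$,
$N\leq N^+$ and $B\leq B^*\leq B^+\leq N^+$. Condition (a) holds by
construction. Since the $c_n$ form a $\rho$-coloring, (a) implies that every
cell is seen by some $w_n$, so $N^+$ is standard. Finally, if
$A'\supseteq A^*$ is finite and $A'\cup\Omega\leq N$, then
$B^*\cup A'\cup\Omega\leq N^+$ by Lemma \ref{lem:amalg} (1). This gives (b).
\end{proof}

\subsection{The theory of the generic systems}

In an elementary extension of a generic system, we do not know that a finite
set lies in a finite closed set. So we need an extension property for countable
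systems.

\begin{prop}\label{prop:rich}
Let $\C$ be an $\aleph_1$-saturated elementary extension of a generic system
$M$. Suppose that $X\leq\C$ and $X\leq Y\in\K$, where $Y$ is countable and has
the same base as $\C$. Then $Y$ embeds over $X$ onto a closed subset of $\C$.
\end{prop}

\begin{proof}
Assume that $Y\cap\C=X$. Consider the set of formulas, with variables for the
elements of $Y\setminus X$, which consists of the quantifier free diagram of
$Y$ and all the screening statements true in $Y$. It uses countably many
parameters. By Lemma \ref{lem:screen}, a realization of it in $\C$ is a closed
copy of $Y$. So it is enough to realize a finite conjunction $\theta$ of these
formulas.

Let $N=Y\otimes_X\C$. Then $N\in\K$ and $Y,\C\leq N$, so $\theta$ holds in $N$.
We first replace $N$ by an extension of $\C$ with finitely many new elements
and links.

Let $B_0\subseteq Y$ be the finite set of elements mentioned in $\theta$, and
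let $E$ be the set of points of $B_0\setminus X$. Let $W$ be the set of markers
of $Y\setminus X$ which are in $B_0$ or have load greater than $1$ from $E$.
The set $W$ is finite. Indeed, such loads take finitely many values, so they
exceed $1+\eta$ for a fixed $\eta>0$. Adding $j$ such markers to $\widehat E$
gives a full set $Z$ with $0\leq\delta(Z)\leq|\widehat E|-j\eta$.

Add to $B_0\cup W$ the finitely many points of $X$ which are linked to $W$, and
let $B_1$ be the hull of the result. By Lemma \ref{lem:closed} (2),
$B_1\setminus X=E\cup W$. Let $l$ bound the finite levels and labels in $B_1$.
Obtain $B$ from $B_1$ by adding the finitely many markers of $X$ which have
level at most $l$ and are linked to $E$. Then $B$ is finite and full, and
$A=B\cap X$ is closed in $B$.

Let $N'=B\otimes_A\C$. Its universe is a subset of $N$. By construction:
\begin{itemize}
\item[(i)] A link of $N$ between elements of $N'$ is a link of $N'$, unless it
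joins a point of $E$ to a marker of level greater than $l$.
\item[(ii)] In $N'$, a cell which meets $E$ has label at most $l$ or equal to
$\omega$.
\end{itemize}

\begin{claim}
$N'\in\K$ and $\theta$ holds in $N'$.
\end{claim}

\begin{proof}[Proof of claim]
Let $Z$ be finite and full in $N'$, let $\widehat Z$ be its hull in $N$, and
let $Z_0\subseteq Z$. It is enough to show that
\[
\delta_N(\widehat Z/Z_0)\leq\delta_N(Z/Z_0)\leq\delta_{N'}(Z/Z_0).
\]
Indeed, the case $Z_0=\emptyset$ gives $N'\in\K$, and the general case shows
that screening statements about subsets of $B$ pass from $N$ to $N'$.

The sets $Z\cap B$ and $Z\cap\C$ are full in $N$, so the first inequality
follows from Lemma \ref{lem:sub} (1). For the second, every link of $N'$ is a
link of $N$, and the label of a cell in $N$ is at most its label in $N'$. So we
only have to rule out a cell $t$ in $Z$ with a finite label in $N'$, which some
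$w\in Z$ explains in $N$ but not in $N'$. For such $t$ and $w$, the level
$n(w)$ is at most the label of $t$ in $N'$, so $w$ does not see $t$ in $N'$. By
(i), $t$ meets $E$ and $n(w)>l$. This contradicts (ii).
\end{proof}

We now transfer this to $M$. Let $\bar a$ list $A$ and the finitely many
elements of the base which occur in $B$ or in $\theta$. Suppose that $\bar a'$
is a tuple in $M$ which satisfies a sufficiently large finite part of
$\tp(\bar a)$, and let $A'$ correspond to $A$. Attach to $A'$ a copy of
$B\setminus A$, with the corresponding projections, levels, links, values and
labels. This gives a system $B'$. Let $N''=B'\otimes_{A'}M$.

The structure $N''$ is definable in $M$ from $\bar a'$ by the same formulas
which define $N'$ in $\C$ from $\bar a$. By Remark \ref{rem:definable} and
Lemma \ref{lem:amalg} (3), there is therefore one formula
$\psi\in\tp(\bar a)$ such that $M\models\psi(\bar a')$ implies that
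$A'\leq B'\in\K$, that $N''\in\K$, and that $\theta$ holds of $B'$ in $N''$.

Given such $\bar a'$, take a finite $A^*\leq M$ which contains $A'$. By Lemma
\ref{lem:amalg} (1), $A^*\leq B'\cup A^*\leq N''$. Round $B'\cup A^*$, using an
integer so large that $\theta$ is preserved. This does not change $A^*$. Since
$M$ is generic, the result embeds over $A^*$ onto a closed subset of $M$. By
Lemma \ref{lem:screen} (2), $\theta$ holds of the image. Thus
\[
M\models\forall\bar x\,\bigl(\psi(\bar x)\to
\exists\bar y\,\theta(\bar x,\bar y)\bigr),
\]
and so $\theta$ is realized in $\C$.
\end{proof}

\begin{cor}\label{cor:qe}
Let $\C$ and $\C'$ be $\aleph_1$-saturated elementary extensions of generic
systems. Let $f$ consist of a $T_0$-elementary map between subsets of their
bases, and a bijection between closed sets $X\leq\C$ and $X'\leq\C'$ which
preserves all the data. (In particular, the projections and values which occur
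in $X$ are in the domain of $f$.) Then $f$ is elementary.
\end{cor}

\begin{proof}
The countable maps of this kind form a back and forth system. To add an element
of the base, use saturation. To add a point or a marker, take a countable
closed $Y$ which contains it and $X$. Extend $f$ to the elements of the base
which occur in $Y$, and apply Proposition \ref{prop:rich} in $\C'$. A general
$f$ is a directed union of countable maps of this kind.
\end{proof}

In particular all generic systems have the same complete theory. Under the
hypotheses of Theorem \ref{thm:translation} a generic system exists, and we let
$T$ be its theory.

\begin{cor}\label{cor:stable}
$T$ is stable.
\end{cor}

\begin{proof}
Let $N\models T$ have size $\mu=\mu^{\aleph_0}$, and let $a$ be a point or a
marker in a saturated elementary extension. The system $N$ is closed in the
extension. Apply Lemma \ref{lem:local} to $X=N$ and $a$, and enumerate the
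resulting $Y$. By Corollary \ref{cor:qe}, $\tp(a/N)$ is determined by:
\begin{itemize}
\item the enumerated countable set $Y\cap N$;
\item the diagram of $Y$, and the position of $a$ in it;
\item the $T_0$-type, over the base of $N$, of the countably many projections
and values in $Y$.
\end{itemize}
Since $T_0$ is stable, there are at most $\mu$ possibilities. The type over $N$
of an element of the base is determined by its $T_0$-type over the base of $N$.
So $T$ is $\mu$-stable.
\end{proof}

\subsection{From an atomic model to a coloring}\label{sub:back}

\begin{proof}[Proof of Theorem \ref{thm:translation}]
Stability is Corollary \ref{cor:stable}, and (1) is Corollary \ref{cor:qe} with
$X=\emptyset$.

(2) Let $M$ be given by Proposition \ref{prop:generic}. Let $A\leq M$ be
finite, and let $\bar d$ be a finite tuple from $D$ which includes the
projections and values in $A$. Since $A$ is standard, one formula over $\bar d$
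describes the system $A$ completely and says that it is closed. By Corollary
\ref{cor:qe}, this formula isolates the type of $A$ over $D$. Together with a
formula isolating the $T_0$-type of $\bar d$, it isolates $\tp(A\bar d)$. Every
finite tuple is contained in such an $A\bar d$.

(3) Let $N$ be an atomic model of $T$ with base $D$. Every type realized in $N$
is realized in every model of $T$, and in particular in a generic system with
an atomic base. So $D$ is atomic and $N$ is standard. If $V^D$ is countable,
take $V_0=V^D$. Assume that it is uncountable.

The function $\pi$ is onto in a generic system, hence also in $N$. For each
$v\in V^D$ choose a point $e_v$ with $\pi(e_v)=v$. Take $X\leq N$ of size
$\aleph_1$ which contains uncountably many points. Let $I$ be the set of
markers in $X$, and let $V_0=\{v\mid e_v\in X\}$. For $v\notin V_0$, let
$h_v(w)=c(e_v,w)$ whenever $w\in I$ is linked to $e_v$. By Lemma
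\ref{lem:closed} (2), the domain of $h_v$ is countable.

Let $v_1,\ldots,v_m\notin V_0$ be distinct. Apply Lemma \ref{lem:local} to $X$
and $\{e_{v_1},\ldots,e_{v_m}\}$ to get a countable $Y$, and choose a point
$e\in X\setminus Y$. Then $(e,e_{v_1},\ldots,e_{v_m})$ is a cross cell of
$X\otimes_{X\cap Y}Y$. Its label is finite, so some marker $w\in X\cap Y$ sees
it. Hence $\rho(\bar v,h_{v_1}(w),\ldots,h_{v_m}(w))$ holds.
\end{proof}

\begin{rem}\label{rem:chain}
The theorem restricts the base of an atomic model, but not the new sorts. To
restrict the whole model we iterate. Suppose that
$T^0\subseteq T^1\subseteq\cdots$, where each theory is obtained from the
previous one by Theorem \ref{thm:translation}, after adding finitely many
definable sorts. The union is stable, since each formula belongs to some $T^r$.
By (1), it has the same type spaces as $T^r$ on the sorts of $T^r$. So a model
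of the union is atomic iff its reduct to each $T^r$ is atomic.
\end{rem}

\section{On the sizes of atomic models}\label{sec:sizes}

Section \ref{sub:free} answers ($\star$). Sections \ref{sub:two} and
\ref{sub:hanf} deal with ($\star'$).

\subsection{Free sets}\label{sub:free}

\begin{fact}[Kuratowski \cite{Kur}; see also \cite{EHMR}]\label{fact:kur}
Let $1\leq k<\omega$. A set $U$ has size at most $\aleph_k$ iff there is a
function $g:[U]^k\to[U]^{\leq\aleph_0}$ such that every $s\in[U]^{k+1}$ has an
element $u$ with $u\in g(s\setminus\{u\})$.
\end{fact}

Given a sort $U$, let $V=U^k$, $C=U$ and $m=k+1$. Let
$\rho_k(\bar x,\bar y)$ be the formula which says:
\begin{itemize}
\item If $u_1,\ldots,u_m$ are distinct and each $x_i$ is the tuple $\bar u$
with $u_i$ deleted, then $y_i=u_i$ for some $i$.
\end{itemize}

\begin{lem}\label{lem:free}
Let $U$ be infinite. If $|U|\leq\aleph_k$, then there is a $\rho_k$-coloring.
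If there is a weak $\rho_k$-coloring, then $|U|\leq\aleph_k$.
\end{lem}

\begin{proof}
Take $g$ as in Fact \ref{fact:kur}, with nonempty values. When $v$ enumerates a
$k$-element set $s$, let $\langle c_n(v)\mid n<\omega\rangle$ list each element
of $g(s)$ infinitely often. For other $v$, choose $c_n(v)$ arbitrarily.

Conversely, given a weak coloring, obtain $U'$ by removing from $U$ the entries
of the tuples in $V_0$. For $s\in[U']^k$, let $g(s)$ consist of the elements of
$U'$ which are in the range of $h_v$ for some enumeration $v$ of $s$. By Fact
\ref{fact:kur}, $|U'|\leq\aleph_k$. Also $|U\setminus U'|\leq\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:translation} to the theory of an infinite set $U$ and to
$\rho_k$. By (1), $U$ is an indiscernible set. Let $A\subseteq U$ be infinite.
If $|A|\leq\aleph_k$, then (2) and Lemma \ref{lem:free} give a model $M$ with
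$U^M=A$ which is atomic over $A$.

Conversely, let $M$ be atomic over $A$. An element of $U\setminus A$ has a
non-isolated type over $A$, so $U^M=A$. Tuples from $A$ have isolated types, so
$M$ is atomic. By (3) and Lemma \ref{lem:free}, $|A|\leq\aleph_k$.

It remains to check density. A consistent formula over $A$ is over a countably
infinite $A_0\subseteq A$. Since there is an atomic model over $A_0$, it is
implied by a formula $\varphi(\bar x,\bar a)$ which isolates a type over $A_0$.
By indiscernibility, every finite tuple from $A$ has the same type over
$\bar a$ as some tuple from $A_0$. Hence $\varphi(\bar x,\bar a)$ isolates a
type over $A$.
\end{proof}

The case $k=1$, $|A|=\aleph_2$ refutes ($\star$) for every uncountable $\kappa$.
It also shows that stability does not change the answer to Zapletal's question
given in \cite{KS} and \cite{KMS}.

\begin{cor}
Suppose that a forcing notion collapses $\aleph_2$ to $\aleph_0$. Then it has a
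name for a countable atomic model of a stable theory whose interpretations by
mutually generic filters are isomorphic, but are not isomorphic to any
structure in the ground model.
\end{cor}

\begin{proof}
Take $k=1$ and $|A|=\aleph_2$. After the collapse $T(A)$ has a unique countable
atomic model, and being an atomic model of $T(A)$ is absolute.
\end{proof}

\begin{prop}\label{prop:aleph}
For $1\leq k<\omega$, some countable stable theory characterizes $\aleph_k$.
\end{prop}

\begin{proof}
Let $T^0$ be the theory of an infinite set. Obtain $T^{r+1}$ from $T^r$ by
Theorem \ref{thm:translation} for $\rho_k$, where $U$ is the disjoint union of
the finitely many sorts of $T^r$. Let $T$ be the union. By Lemma
\ref{lem:free}, an atomic model of $T^r$ of size $\aleph_k$ is the base of one
of $T^{r+1}$ of the same size. So $\aleph_k\in\Sp(T)$, by Remark
\ref{rem:chain}. By the same lemma, in any atomic model of $T$ the sorts of
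each $T^r$ have size at most $\aleph_k$.
\end{proof}

\subsection{Two-cardinal problems}\label{sub:two}

Let $S$ and $P$ be as in Section \ref{sec:problem}. We may assume that $S$ has
Skolem functions. We recall Shelah's reduction of two-cardinal problems to
colorings \cite{Sh71}, and include the short proof of the case we need.

A \emph{pattern} is a finite set $p$ of pairs $(\bar i,\bar j)$, where $\bar i$
and $\bar j$ are distinct tuples of natural numbers of the same length. A
function $h$ on $U^{<\omega}$ \emph{realizes} $p$ if there are distinct
$u_0,u_1,\ldots\in U$ with $h(u_{\bar i})=h(u_{\bar j})$ for all
$(\bar i,\bar j)\in p$. Let $\Delta(\bar x,\bar x')$ be the set of the formulas
\[
P(\tau(\bar x))\vee P(\tau(\bar x'))\to\tau(\bar x)=\tau(\bar x')
\]
for all terms $\tau$. Call $p$ \emph{bad} if the set
\[
S\cup\{x_i\neq x_j\mid i<j<\omega\}\cup
\bigcup_{(\bar i,\bar j)\in p}\Delta(x_{\bar i},x_{\bar j})
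\]
is inconsistent. The empty pattern is not bad, as $S$ has an infinite model.

\begin{lem}\label{lem:patterns}
Let $U$ be infinite and let $\mu=\mu^{\aleph_0}$ be infinite. Then
$|U|\in\Lambda_S(\mu)$ iff for every bad pattern $p$, some
$h:U^{<\omega}\to\mu$ does not realize $p$. Moreover, $\Lambda_S(\mu)$ is
closed under countable suprema.
\end{lem}

\begin{proof}
Suppose that $U$ is contained in a model of $S$ with $|P|\leq\mu$. Color
$\bar u$ by the partial function $\tau\mapsto\tau(\bar u)$, defined on those
terms whose value is in $P$. This uses at most $\mu$ colors and realizes no bad
pattern.

Conversely, the product of the countably many given functions is a function $h$
with at most $\mu$ values which realizes no bad pattern. By compactness, some
model of $S$ contains $U$ and satisfies $\Delta(\bar u,\bar u')$ whenever
$\bar u$ and $\bar u'$ have the same length and color. The Skolem hull of $U$
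has at most $\mu$ elements in $P$.

For the last statement, take an ultraproduct over $\omega$.
\end{proof}

Fix a bad pattern $p$ and sorts $U$ and $C$. Let $\bar i_1,\ldots,\bar i_m$ list
the tuples in $p$ without repetitions. Let $V$ be the sort of tuples from $U$
whose length is at most the largest length in this list. Let
$\rho_p(\bar x,\bar y)$ say:
\begin{itemize}
\item If there are distinct $u_0,u_1,\ldots$ with $x_a=u_{\bar i_a}$ for all
$a$, then $y_a\neq y_b$ for some $(\bar i_a,\bar i_b)\in p$.
\end{itemize}
Only finitely many $u_i$ are involved, so this is a formula.

\begin{lem}\label{lem:rhop}
Let $U$ and $C$ be infinite and let $\mu=|C|^{\aleph_0}$. If some
$h:U^{<\omega}\to\mu$ does not realize $p$, then there is a $\rho_p$-coloring.
If there is a weak $\rho_p$-coloring, then there is such an $h$.
\end{lem}

\begin{proof}
Regard $h$ as a function into $C^\omega$. Let $c_n(v)=h(v)(j_n)$, where the
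sequence $j_n$ takes each natural value infinitely often.

Given a weak coloring, let $h(v)=h_v$ for $v\in V\setminus V_0$. Give each
$v\in V_0$ a color of its own, and give all longer tuples one further color.
This uses at most $(\aleph_1\cdot|C|)^{\aleph_0}=\mu$ colors. A realization of
$p$ cannot involve a tuple from $V_0$, since each tuple in it shares its color
with another one. It cannot avoid $V_0$ either, by the definition of $\rho_p$.
\end{proof}

\begin{thm}\label{thm:two}
Let $T_0$ be a countable stable theory with an infinite atomic model. Then
there is a countable stable theory $T$ with
\[
\Sp(T)=\bigcup_{\kappa\in\Sp(T_0)}\Lambda_S(\kappa^{\aleph_0}).
\]
\end{thm}

\begin{proof}
Assume that $T_0$ has one sort, $C$. Let $T^0$ be $T_0$ with an additional
infinite sort which carries no structure. If there are no bad patterns, let
$T=T^0$. Otherwise list them as $\langle p_r\mid r<\omega\rangle$, each one
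infinitely often. Let $U_r$ be the disjoint union of the sorts of $T^r$, and
obtain $T^{r+1}$ by Theorem \ref{thm:translation} for $\rho_{p_r}$, with
$U=U_r$. The theorem applies, since on a countable atomic model we may take $h$
in Lemma \ref{lem:rhop} to be injective. Let $T=\bigcup_rT^r$.

Let $\kappa\in\Sp(T_0)$ and $\lambda\in\Lambda_S(\kappa^{\aleph_0})$. As
$\kappa\in\Lambda_S(\kappa^{\aleph_0})$ and $\Sp(T)$ is closed downwards, we
may assume that $\lambda\geq\kappa$. Start with an atomic model of $T^0$ of
size $\lambda$ in which $|C|=\kappa$. By Lemmas \ref{lem:patterns} and
\ref{lem:rhop}, we can apply Theorem \ref{thm:translation} (2) at each step,
keeping the size equal to $\lambda$. So $\lambda\in\Sp(T)$.

Conversely, take an atomic model of $T$. Let $\kappa=|C|$, so that
$\kappa\in\Sp(T_0)$, and let $\mu=\kappa^{\aleph_0}$. By Theorem
\ref{thm:translation} (3) and Lemma \ref{lem:rhop}, for each $r$ some
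$h:U_r^{<\omega}\to\mu$ does not realize $p_r$. The sets $U_r$ increase and
each bad pattern occurs infinitely often. By Lemma \ref{lem:patterns}, each
$|U_r|$ is in $\Lambda_S(\mu)$. So is their supremum, which is the size of the
model.
\end{proof}

Theorem \ref{thm:C} is the case in which $T_0$ is the theory of countably many
distinct constants, which characterizes $\aleph_0$. The resulting $T$ has the
stated property also in every forcing extension. This is because the conditions
on the weights, the set of bad patterns, and the genericity of a countable
system are all absolute.

\begin{example}
There is a countable stable $T$ such that, in every forcing extension which
satisfies GCH, $T$ has an atomic model of size $\aleph_3$ iff there is an
$\aleph_2$-Kurepa tree.

Let $S$ say that the elements of the universe code distinct subsets of a linear
order $Q$. Let it also say that for each $a\in Q$, the set $P$ maps onto
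$Q_{\leq a}$ and onto the set of traces of the coded sets on $Q_{\leq a}$. A
Kurepa family on $\omega_2$ gives a model of size $\aleph_3$ with
$|P|=\aleph_1$. Conversely, suppose that a model has size at least $\aleph_3$
and $|P|\leq\aleph_1$. By GCH, $|Q|\geq\aleph_2$, so $Q$ has cofinality
$\omega_2$. The traces along a cofinal sequence form an $\aleph_2$-Kurepa tree.
\end{example}

\subsection{The Hanf numbers}\label{sub:hanf}

\begin{cor}\label{cor:closure}
The set of cardinals which are characterized by countable stable theories
contains $\aleph_0$ and is closed under countable suprema. If it contains
$\kappa$, then it contains $\kappa^{\aleph_0}$, $(\kappa^{\aleph_0})^+$ and
$2^{(\kappa^{\aleph_0})}$.
\end{cor}

\begin{proof}
For suprema, take the disjoint union of the theories. For the rest, apply
Theorem \ref{thm:two} three times. First let $S$ say that $P$ is the universe.
Next let it say that the universe is linearly ordered and that $P$ maps onto
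each set $\{x\mid x\leq a\}$. Finally let it say that the elements of the
universe code distinct subsets of $P$. The largest member of $\Lambda_S(\mu)$
is $\mu$, $\mu^+$ and $2^\mu$ respectively.
\end{proof}

\begin{fact}\label{fact:upper}
Let $T$ be a countable theory and $q$ a partial type.
\begin{enumerate}
\item \cite{Morley} If $T$ has a model of size $\beth_{\omega_1}$ which omits
$q$, then it has arbitrarily large such models.
\item \cite{HS} If $T$ is stable and has a model of size $\aleph_{\omega+1}$
which omits $q$, then it has such a model of size $\cont$.
\end{enumerate}
\end{fact}

Both parts apply to atomic models. Indeed, add a sort for the $n$-tuples for
each $n$, and merge the sorts. Then a model is atomic iff it omits the partial
type which consists of the negations of all the complete formulas in one
variable.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The cardinals $\aleph_\alpha$ for $\alpha\leq\omega$ are characterized by
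Proposition \ref{prop:aleph} and Corollary \ref{cor:closure}. For
$\beth_\alpha$, use Corollary \ref{cor:closure} and induction on
$\alpha<\omega_1$. Limit steps are countable suprema. If $\alpha$ is $0$ or a
limit, then $\beth_{\alpha+1}=\beth_\alpha^{\aleph_0}$. If $\alpha$ is a
successor, then $\beth_\alpha^{\aleph_0}=\beth_\alpha$, so
$\beth_{\alpha+1}=2^{(\beth_\alpha^{\aleph_0})}$. Now (1) and (2) follow from
Fact \ref{fact:upper}.
\end{proof}

\begin{problem}
Let $T$ be countable and stable, and let $\lambda\in\Sp(T)$ be regular and
greater than $\aleph_\omega$. Is $\lambda^{\aleph_0}\in\Sp(T)$?
\end{problem}

\begin{problem}
Our construction does not control the number of types over $\emptyset$. Which
cardinals are characterized by small stable theories?
\end{problem}

\begin{rem}\label{rem:credit}
The function $F$ and the choice of the weights by Baire category come from
Hrushovski's $\aleph_0$-categorical pseudoplane \cite{Hru}; see \cite{Wagner}.
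Infinitely many relations with weights tending to $0$ were used by Herwig
\cite{Herwig}. The proof of Lemma \ref{lem:local} adapts the usual stability
argument for generic structures, as in \cite{BS}. A device related to charging
only the unexplained cells appears in Sudoplatov's work on Lachlan's problem
\cite{Sud}, where the predimension counts paths which run outside a given set.
Free sets were used to bound atomic models in \cite{LS} and \cite{BKL}.
\end{rem}

\end{document}
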